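\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\title{Positive Mass vs Penrose Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalars dual to relevant operators violate the dominant energy condition, so
they are not covered by general proofs of the AdS Penrose inequality (PI). In
spherical symmetry, Folkestad found numerically that they obey the PI exactly
when they obey the positive mass theorem (PMT). We prove this equivalence and
remove the symmetry assumption. If the potential of a four-dimensional
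Einstein-scalar theory admits a superpotential, the sharp PI holds on every
maximal slice bounded by a minimal surface. The data may rotate, and the horizon
may have any genus and any number of components. This applies to any number of
scalars in standard quantization, and to designer boundary conditions with
$\Delta_-\in(\frac12,\frac32)$, logarithmic cases excepted. For standard or
conformally invariant boundary conditions we also show that without the
appropriate superpotential the mass is unbounded below and the PI fails. Our
non-spherical PI takes as input the recently announced asymptotically flat
spacetime Penrose inequality. The other results are independent of it.
\end{abstract}

\section{Introduction}
In \cite{Pen73} Penrose argued that the mass of a spacetime bounds the area of
the black holes in it. In AdS$_4$ of unit radius, comparison with
Schwarzschild-AdS (SAdS) turns this into
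\begin{equation}\label{eq:PI}
M\geq r_*+r_*^3 ,
\end{equation}
where $M=2G_NE$ and $4\pi r_*^2$ is the horizon area. We call \eqref{eq:PI} the
Penrose inequality (PI). Holographically, it says that SAdS maximizes the entropy
at fixed energy \cite{EngHor19}. It can fail for scalars of negative mass
squared \cite{Fol22}, which violate the dominant energy condition (DEC).

Folkestad \cite{Fol25} observed that a microcanonical holographic time crystal
would require a violation of the PI, and searched for one among spherical,
time-symmetric initial data. His numerics indicated that, for conformally
invariant boundary conditions, the PI holds if and only if the positive mass
theorem (PMT) does.

There have been three developments since. Engelhardt and Nally \cite{EngNal26}
proved that a weak fake superpotential suffices for the spherical PI with
standard boundary conditions, and gave a corresponding sufficient condition for
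mixed ones. Hao and Yu \cite{HaoYu26} proved, in spherical symmetry and for
$\Delta_-=1$, that the PMT implies \eqref{eq:PI} when $r_*\geq1$. They also
showed that this can fail for $r_*<1$ if the boundary condition breaks conformal
invariance. Finally, preprints by OpenAI prove the spacetime Penrose inequality
without symmetry, for flat \cite{OAIflat} and AdS \cite{OAImax,OAInonmax}
asymptotics. They assume the DEC, which excludes the scalars of interest here.

In this paper, we drop spherical symmetry and the DEC together. We prove
\eqref{eq:PI} on maximal slices bounded by minimal surfaces, in any
Einstein-scalar theory with a superpotential suited to the boundary conditions
(Theorems~\ref{thm:std} and~\ref{thm:des}). The same argument gives a PMT on
these slices when $\Delta_-<1$ and cubic or quintic couplings are present, a
case listed as open in \cite{Fol25}. We then prove that the superpotential is
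necessary for a lower bound on the mass, as suggested in \cite{Her06,AmsHer07}.
Hence the PI and the PMT are equivalent for standard or conformal boundary
conditions, and spherical data suffice to test either one
(Theorem~\ref{thm:equiv}).

The superpotential $P$ acts as a position-dependent cosmological constant
$-3P^2$. In \cite{OAImax,OAInonmax} a fixed cosmological constant is traded for
an auxiliary extrinsic curvature $k_0$, built from the stress tensor of a
nonlinear electrostatic field, and the AdS end is then replaced by a flat one.
That strategy is theirs. Our main observation is that $k_0+(P-1)g$ obeys the flat
space DEC, although the physical matter does not. The falloff and integrability
hypotheses of \cite{OAImax,OAInonmax} fail in designer gravity, so we also give
a version of their construction that uses only a compact part of the data.

The non-spherical PI depends on the asymptotically flat inequality, quoted below
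as Theorem~A. It comes from recent preprints, and we use it without reproving
it. The PMT, the necessity of the superpotential and the spherical equivalence
do not depend on it.

The paper is organized as follows. Sec.~\ref{sec:setup} sets up the theories and
the data. Sec.~\ref{sec:geom} proves a geometric PI with a varying cosmological
constant. Sec.~\ref{sec:results} applies it to scalars and proves the converse,
and Sec.~\ref{sec:disc} discusses time crystals and open problems. Three
technical arguments are given in the appendix.

\section{Scalars, Superpotentials, and the Penrose Inequality}\label{sec:setup}
\subsection{Initial data}
We consider
\begin{equation}
I=\frac1{8\pi G_N}\int\dd^4x\sqrt{-g}\left[\frac12R-\frac12G_{IJ}(\phi)
\nabla_a\phi^I\nabla^a\phi^J-V(\phi)\right],
\end{equation}
where the target space is a connected Riemannian manifold and $V$ is smooth. The
vacuum $\phi=0$ is a critical point with $V(0)=-3$, and $|\phi|$ is the distance
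from it.

An \emph{exterior} is a smooth connected orientable three-manifold $(\Sigma,g)$
with compact boundary $\sigma$, consisting of a compact set and one end on which
\begin{equation}\label{eq:end}
g=\frac{\dd r^2}{n^2r^2}+r^2\gamma_r,\qquad n\to1,\quad r\partial_rn\to0,\quad
\gamma_r=\dd\Omega^2+O_\infty(r^{-3}).
\end{equation}
The function $n$ may depend on the angles, and limits are uniform in them. The
symbol $O_\infty$ means that the bound survives any number of angular derivatives
and derivatives $r\partial_r$. We write $S_r$ for the coordinate spheres and
$\av{\cdot}$ for the average over a sphere. Mean curvatures $H$ refer to the unit
normal $\nu$ pointing towards infinity, so $H=2n+O(r^{-3})$ on $S_r$.

We define $r_*$ by $4\pi r_*^2=A_{\min}$. Here $A_{\min}$ is the infimum of the
area of $\partial D$, including any part on $\sigma$, over connected smooth
domains $D\subset\Sigma$ containing all large $r$. Piecewise smooth domains give
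the same infimum. If no enclosing surface is smaller than $\sigma$, then
$A_{\min}=A[\sigma]$. We allow $\sigma=\emptyset$, with $r_*=0$.

With $K$ the extrinsic curvature and $\Pi$ the scalar momentum, the Hamiltonian
constraint for the Ricci scalar $\cR$ of $g$ is
\begin{equation}\label{eq:ham}
\cR=|K|^2-(\tr K)^2+|\Pi|^2+|\nabla\phi|^2+2V .
\end{equation}
We call smooth initial data on an exterior \emph{admissible} if
\begin{equation}\label{eq:adm}
(\tr K)^2\leq|K|^2+|\Pi|^2\ \text{ on }\Sigma,\qquad H\leq0\ \text{ on }\sigma .
\end{equation}
In particular, a maximal slice bounded by a minimal surface is admissible.

\subsection{Boundary conditions and mass}\label{sec:bc}
We use the areal gauge, in which $H=2n+o(r^{-3})$ on $S_r$, and treat two classes
of boundary conditions.

In \emph{standard quantization} we allow any target space and require
\begin{equation}\label{eq:std}
|\phi|=o(r^{-3/2}),\qquad n^{-2}=1-r^{-2}+M_0r^{-3}+o(r^{-3}).
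\end{equation}
This covers all masses strictly above the Breitenlohner-Freedman bound. The mass
is $M=\av{M_0}$.

In \emph{designer gravity} \cite{HerHor04} there is one canonical scalar, with
\begin{equation}
V=-3-\tfrac12\Delta_-\Delta_+\phi^2+g_3\phi^3+O(\phi^4),\qquad
\Delta_+=3-\Delta_-,\qquad \tfrac12<\Delta_-<\tfrac32 .
\end{equation}
We often write $\Delta$ for $\Delta_-$. As in \cite{Fol25}, we avoid logarithms by
taking $\Delta\notin\{\frac35,\frac34\}$, and $g_3=0$ if $\Delta=1$. The falloffs
are \cite{HenMar06}
\begin{equation}\label{eq:fall}
\begin{aligned}
\phi&=\frac{\alpha}{r^{\Delta}}+\sum_{j\geq2,\ j\Delta<\Delta_+}
\frac{b_{j-1}\alpha^j}{r^{j\Delta}}+\frac{\beta}{r^{\Delta_+}}+o(r^{-\Delta_+}),\\
n^{-2}&=1-\frac1{r^2}+\sum_{j\geq2,\ j\Delta<3}\frac{a_{j-1}\alpha^j}{r^{j\Delta}}
+\frac{M_0}{r^3}+o(r^{-3}).
\end{aligned}
\end{equation}
Here $\alpha,\beta,M_0$ are functions on $S^2$. The field equations fix the
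constants $a_j,b_j$ in terms of $V$, and we only need
$b_1=g_3/[\Delta(\Delta-1)]$. We assume that \eqref{eq:fall} can be differentiated
with $r\partial_r$, that the angular derivatives of $\phi$ are $O(r^{-\Delta})$,
that the first two angular derivatives of $n$ are $O(r^{-1})$, and that
$|K|^2+|\Pi|^2=O(r^{-3})$. For the boundary condition $\beta=W'(\alpha)$, with
$W(0)=0$, the mass is \cite{HerHor04,Fol25}
\begin{equation}\label{eq:mass}
M=\av{M_0+\Delta_-\alpha\beta+(\Delta_+-\Delta_-)W(\alpha)}.
\end{equation}
By \emph{conformal boundary conditions} we mean the family studied in
\cite{Fol25},
\begin{equation}\label{eq:conf}
\beta=f\sign(\alpha)|\alpha|^{\Delta_+/\Delta_-},\qquad
W=\tfrac13\Delta_-f|\alpha|^{3/\Delta_-},\qquad f\in\mathbb R .
\end{equation}

\subsection{Superpotentials}
Spinorial PMTs \cite{Bou84,Tow84,AmsHer07,FauHor10} assume $V=2|\nabla P|^2-3P^2$.
We need less (compare the weak fake superpotentials of \cite{EngNal26}). A
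\emph{superpotential} will be a locally Lipschitz function on the target space
with
\begin{equation}\label{eq:P}
2|\nabla P|^2\leq V+3P^2\ \text{ almost everywhere},\qquad P\geq1,\qquad P(0)=1 .
\end{equation}
The condition $P\geq1$ costs nothing. If $P$ obeys the other two conditions, then
$V\geq-3$ wherever $|P|\leq1$, so $\max(|P|,1)$ obeys all three.

In designer gravity, the equation $V=2P'^2-3P^2$ has for each $s\in\mathbb R$ a
solution near $\phi=0$ of the form \cite{Pap07,FauHor10}
\begin{equation}\label{eq:type}
P=P_0(\phi)-\frac{s\Delta(3-2\Delta)}6|\phi|^{3/\Delta}+o(|\phi|^{3/\Delta}).
\end{equation}
Here $P_0=1+\frac\Delta4\phi^2+\frac{g_3}{6(\Delta-1)}\phi^3+\ldots$ is the power
series solution, truncated to degrees below $3/\Delta$ (see
Appendix~\ref{app:local}). A superpotential with the expansion \eqref{eq:type}
is said to have \emph{type $s$}.

Let $b=[(V+3P^2)/2]^{1/2}$. Since $b$ is continuous, \eqref{eq:P} bounds the local
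Lipschitz constant of $P$ by $b$ at every point. Thus $P(\phi)$, as a function on
$\Sigma$, has gradient at most $b|\nabla\phi|$. For admissible data,
\eqref{eq:ham} gives $\cR+6P^2\geq|\nabla\phi|^2+4b^2\geq4b|\nabla\phi|$, and so
\begin{equation}\label{eq:key}
\cR+6P^2\geq4|\nabla P|\qquad\text{almost everywhere on }\Sigma .
\end{equation}
Away from infinity, this is all we will use about the matter. The same condition
is familiar from the theory of $\mu$-bubbles \cite{Gro19}.

\subsection{The asymptotically flat Penrose inequality}
For a metric $g$ and a symmetric tensor $k$, put
\begin{equation}
I_2(k)=\tfrac12\left[(\tr k)^2-|k|^2\right],\qquad \mu=\tfrac12\cR+I_2(k),\qquad
J=\dv\left(k-(\tr k)g\right).
\end{equation}
From now on the \emph{strict DEC} means $\mu>|J|$, with no cosmological constant.
We need the following case of the inequality of \cite{OAIflat}. It is stated in
this form, with a general exponent in $(3,4)$ in place of $\frac72$, in Sec.~3 of
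\cite{OAInonmax}, where it is also proved.

\begin{theoremA}
Let $(g,k)$ be smooth data on a complete, connected, orientable three-manifold
with compact boundary $\sigma$ and one asymptotically flat end. Suppose that
$H+\tr_\sigma k<0$ on $\sigma$, that $\mu-|J|\geq c(1+r)^{-7/2}$ for some $c>0$,
that $\tr k=0$ outside a compact set, and that in Cartesian components
\[
g-\delta=O_\infty(r^{-1}),\qquad k=O_\infty(r^{-2}),\qquad \cR=O_\infty(r^{-7/2}).
\]
Then, in units with $G_N=1$, the ADM energy obeys
$2E_{\rm ADM}\geq(A_{\min}/4\pi)^{1/2}$.
\end{theoremA}

For $\sigma=\emptyset$ this is the classical positive energy theorem
\cite{SchYau81,Wit81}.

\section{The Penrose Inequality with a Varying Cosmological Constant}\label{sec:geom}
\subsection{Statement and the spherical case}\label{sec:sph}
Given a function $P$ on an exterior, define
\begin{equation}\label{eq:MP}
M_P=\liminf_{r\to\infty}\ r\left[1+\frac1{4\pi}\int_{S_r}(2P-H)\,\dd A\right].
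\end{equation}
This is a Brown-York mass with $P$ as counterterm. For SAdS and $P=1$ it equals
$M$.

\begin{theorem}\label{thm:geom}
Let $(\Sigma,g)$ be an exterior with $H\leq0$ on $\sigma$. Let $P\geq1$ be a
locally Lipschitz function on $\Sigma$ that tends to $1$ at infinity and obeys
\eqref{eq:key}. Then $M_P\geq r_*+r_*^3$.
\end{theorem}

For spherical $g$ and $P$, the setting of \cite{EngNal26}, there is a short proof
that does not use Theorem~A. Let $r$ be the area radius, let a dot denote the
proper radial derivative, and set $h=\dot r/r=H/2$. Then
$\cR/2=r^{-2}-2\dot h-3h^2$. Outside the outermost minimal sphere, where $h>0$,
consider
\begin{equation}
\mathcal M=r+r^3(1-\zeta^2),\qquad \zeta=\max(1+h-P,0).
\end{equation}
Almost everywhere on $\{\zeta=0\}$ we have $\dot{\mathcal M}=(r+3r^3)h>0$. Where
$\zeta>0$, \eqref{eq:key} gives
\begin{equation}
\dot{\mathcal M}\geq r(h-\zeta)+3r^3\left[h(1-\zeta^2)+\zeta(h^2-P^2)\right]
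=(P-1)\left[r+3r^3(1-\zeta)^2\right]\geq0 .
\end{equation}
On the minimal sphere $\zeta=0$, so $\mathcal M\geq r_*+r_*^3$. At large $r$ we
have $\mathcal M\leq r+r^3(2P-H)$, which is the expression in \eqref{eq:MP}. This
proves the spherical case.

The usual way to extend such an argument is inverse mean curvature flow, but in
AdS that flow need not converge well enough \cite{Nev10}. We instead build data
to which Theorem~A applies.

We may assume $M_P<\infty$. Fix a number $\bar M>M_P$ and a sequence of spheres
$S=S_{r_1}$, with $r_1\to\infty$, on which the expression in \eqref{eq:MP} is
below $\bar M$. Let $R=r_1[1+O(r_1^{-3})]$ be the area radius of $S$, and let
$\Omega$ be the compact region between $\sigma$ and $S$. In this section $o(1)$
refers to $R\to\infty$. On $S$ we have $H\to2$, $P\to1$ and
\begin{equation}\label{eq:avH}
\av{H-2P}\geq R^{-2}-(\bar M+o(1))R^{-3}.
\end{equation}

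\subsection{An auxiliary extrinsic curvature}\label{sec:aux}
The next lemma is a compact-domain version of the conserved stress of
\cite{OAImax,OAInonmax}. It needs no sign condition on $\cR$.

\begin{lemma}\label{lem:k0}
For large $R$ there is a smooth symmetric tensor $k_0$ on $\Omega$ with
\begin{equation}\label{eq:k0}
\dv\left(k_0-(\tr k_0)g\right)=0,\qquad I_2(k_0)\geq3,\qquad \tr k_0\geq3 .
\end{equation}
On $\partial\Omega$ the normal is an eigenvector of $k_0$, and both tangential
eigenvalues equal a function $\kappa\in(0,1]$. On $S$,
\begin{equation}\label{eq:kappa}
1-\kappa=O(R^{-3/2}),\qquad \av{2(1-\kappa)}\geq(r_*^3-o(1))R^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma=\emptyset$, take $k_0=g$. Otherwise set $\delta=R^{-8}$ and, for
$0\leq x<1$,
\begin{equation}\label{eq:w}
w(x)=x^2\left(\frac{1+\delta}{x^2+\delta}\right)^{1/4},\qquad
\kappa(x)=\sqrt{1-w},\qquad \xi(x)=-\kappa'=\frac{w'}{2\kappa}.
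\end{equation}
The function $w$ is a smoothing of $x^{3/2}$, with
\begin{equation}\label{eq:wprop}
\tfrac32w\leq xw'\leq2w,\qquad x^{3/2}-\delta^{3/4}\leq w\leq x^{3/2}.
\end{equation}
As shown in Appendix~\ref{app:u}, $\xi(x)$ increases from $0$ to $\infty$. Given a
function $u$, let $X$ be the vector that points along $\nabla u$ and whose length
$x$ solves $\xi(x)=|\nabla u|$. Both $X$ and $\kappa$ are smooth functions of
$\nabla u$. In the same appendix we show that
\begin{equation}\label{eq:u}
\dv X=0\ \text{ in }\Omega,\qquad u|_\sigma=0,\qquad u|_S=T
\end{equation}
has a smooth solution $0\leq u\leq T$ for each $T>0$, and that
\begin{equation}\label{eq:gradS}
|\nabla u|\leq CR^{-1/2}\quad\text{on }S,
\end{equation}
with $C$ independent of $R$ and $T$. Take $T=R\operatorname{Vol}(\Omega)$ and
\begin{equation}
k_0=\kappa g+2X^\flat\otimes\dd u .
\end{equation}

We have $(\tr k_0)g-k_0=2[(\kappa+X\cdot\nabla u)g-X^\flat\otimes\dd u]$. This is
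divergence free, because $\kappa'=-\xi$ implies
$\nabla_j(\kappa+X\cdot\nabla u)=X^i\nabla_i\nabla_ju$. The eigenvalues of $k_0$
are $\kappa,\kappa,\kappa+2x\xi$, so
\begin{equation}
I_2(k_0)=3\kappa^2+4\kappa x\xi=3-3w+2xw'\geq3 .
\end{equation}
The trace is positive and $(\tr k_0)^2\geq3I_2(k_0)$, so $\tr k_0\geq3$. On
$\partial\Omega$ the gradient of $u$ is normal, which gives the claim about
eigenvectors.

By \eqref{eq:wprop}, $x^{3/2}\leq\frac43x\xi+\delta^{3/4}$, and hence
$x^{3/2}=O(\xi^3+\delta^{3/4})$. Together with \eqref{eq:gradS} and
$1-\kappa\leq w\leq x^{3/2}$, this proves the first part of \eqref{eq:kappa}.

For the second part, concavity of $\kappa$ and $\kappa(1)=0$ give
$(1-x)\xi\leq\kappa\leq1$. Every regular level set of $u$ separates $\sigma$ from
infinity, so the divergence theorem and the coarea formula yield
\begin{equation}
T\int_Sx\,\dd A=\int_\Omega x\xi\geq\int_\Omega(|\nabla u|-1)\geq
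TA_{\min}-\operatorname{Vol}(\Omega).
\end{equation}
Thus $\av x\geq(r_*^2-o(1))R^{-2}$ on $S$. Now use
$2(1-\kappa)\geq w\geq x^{3/2}-R^{-6}$ and Jensen's inequality.
\end{proof}

We next smooth $P$. Since $\cR+6P^2$ is continuous, mollification gives smooth
$P_j\to P$ uniformly on $\Omega$ with $4|\nabla P_j|\leq\cR+6P^2+1/j$. For large
$j$, the function $\tilde P=P_j+\frac12R^{-4}$ obeys
$P\leq\tilde P\leq P+R^{-4}$ and $\cR+6\tilde P^2>4|\nabla\tilde P|$. Define
\begin{equation}\label{eq:k}
k=k_0+(\tilde P-1)g .
\end{equation}
By \eqref{eq:k0} and $\tilde P\geq1$,
\begin{equation}
I_2(k)=I_2(k_0)+2(\tilde P-1)\tr k_0+3(\tilde P-1)^2\geq3\tilde P^2,\qquad
J=-2\,\dd\tilde P .
\end{equation}
So $(\Omega,g,k)$ obeys the strict DEC.

On $\partial\Omega$ the tangential trace of $k$ is $p=2\kappa+2(\tilde P-1)>0$.
Hence $H-p<0$ on $\sigma$. On $S$, \eqref{eq:avH} and \eqref{eq:kappa} give
\begin{equation}\label{eq:onS}
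p\to2,\qquad p\geq2-O(R^{-3/2}),\qquad
\av{H-p}\geq R^{-2}-(\bar M-r_*^3+o(1))R^{-3}.
\end{equation}
Note that $H$ enters the last bound only through $H-2P$. This is what lets us
treat slowly decaying scalars, whose divergent contributions to the mass cancel
in this combination.

\subsection{Attaching a flat end}
We now discard everything outside $S$ and attach two new pieces. For a surface in
a data set let $\theta^\pm=H\pm p$, with $p$ the tangential trace of $k$. The
following lemma, proved in Appendix~\ref{app:glue}, smooths a corner across which
the normal frame is boosted. Related corner conditions appear in
\cite{Mia02,KazKhu25}.

\begin{lemma}\label{lem:glue}
Let two smooth data sets, ``in'' and ``out'', obey the strict DEC and induce the
same metric on a common compact boundary component. Let the normal $\nu$ point
from ``in'' to ``out'', and suppose it is an eigenvector of $k$ on both sides. If
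\begin{equation}\label{eq:jump}
\theta^+_{\rm out}<c\,\theta^+_{\rm in},\qquad
\theta^-_{\rm out}<c^{-1}\theta^-_{\rm in}
\end{equation}
for a constant $c>0$, then the union can be smoothed within a collar, keeping the
strict DEC and changing the metric arbitrarily little in $C^0$.
\end{lemma}

Both pieces have quasi-spherical metrics \cite{Bar93} of the form
$\dd r^2/U+r^2\hat\gamma_r$, where each $\hat\gamma_r$ has the round area form.
For these, $H=2\sqrt U/r$ and
\begin{equation}\label{eq:qs}
\tfrac12r^2\cR=\hat K-\partial_r(rU)-U^{1/2}\hat\nabla^2U^{-1/2}
-\tfrac18r^2U|\partial_r\hat\gamma_r|^2,
\end{equation}
where $\hat K$ and $\hat\nabla^2$ are the Gauss curvature and Laplacian of
$\hat\gamma_r$.

\subsubsection*{The hyperboloidal piece}
The metric of $S$ is $R^2$ times a metric of area $4\pi$ that is $O(R^{-3})$ close
to $\dd\Omega^2$ in every $C^j$. By Moser's argument \cite{Mos65}, after an
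equally small diffeomorphism it has the round area form. It is then
$R^2\dd\Omega^2(e^B\cdot,\cdot)$ with $B=O(R^{-3})$ symmetric and traceless. We
define $\hat\gamma_r$ by switching off $B$ with a fixed cutoff function of $r/R$,
so that $\hat\gamma_r=\dd\Omega^2$ for $r\geq2R$.

For $r\geq R$ take $k=g$, set $Y=r+r^3$, and write $rU=Y-m=Yz^2$ with $z>0$. We
determine $m$ from
\begin{equation}\label{eq:flow}
\partial_rm=z\hat\nabla^2z^{-1}+r^{-2}
=\frac{\hat\nabla^2m}{2(Y-m)}+\frac{3|\hat\nabla m|^2}{4(Y-m)^2}+r^{-2}.
\end{equation}
The initial value is fixed by prescribing the mean curvature at $r=R$:
\begin{equation}\label{eq:Hout}
H_{\rm out}=2z\sqrt{1+R^{-2}}=2+\frac{H-p}{c}-R^{-4},\qquad c=1+R^{-5/4}.
\end{equation}
The second inequality in \eqref{eq:jump} is then immediate. The first follows
from $(c-c^{-1})H+(c+c^{-1})p\geq4$. This holds for large $R$ by \eqref{eq:onS},
because $R^{-5/4}\gg R^{-3/2}$.

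Initially $z=1+o(1)$, that is, $m=o(R^3)$. The maximum principle keeps $m$
between $\min m(R)$ and $\max m(R)+1/R$, so $z=1+o(1)$ uniformly in $r\geq R$. In
the time variable $\int\dd r/Y$, which has finite range, $m+1/r$ obeys a
uniformly parabolic quasilinear equation. Its coefficients are $C^1$ in time up
to the final time and smooth in the other variables. By standard theory
\cite{LSU}, the solution exists for all $r\geq R$, and for fixed $R$ it is
bounded in every $C^j(S^2)$ uniformly in $r$.

Here $J=0$, and \eqref{eq:qs} gives $r^2\mu=r^{-2}+O(R^{-3})$, with the error
supported in $r\leq2R$. So the strict DEC holds.

To control $\av m$ we use a monotonicity formula of the type found in
\cite{ShiTam02,WanYau07}. Equation \eqref{eq:flow} can be written as
$2Y\partial_rz=Y'(z^{-1}-z)-\hat\nabla^2z^{-1}-r^{-2}z^{-1}$. Therefore
\begin{equation}
\frac{\dd}{\dd r}\Big(2Y\av{1-z}\Big)=-Y'\av{\frac{(1-z)^2}z}+\frac{\av{z^{-1}}}{r^2}
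\leq\frac2{r^2}.
\end{equation}
At $r=R$, \eqref{eq:onS} and \eqref{eq:Hout} give
$2Y\av{1-z}\leq\bar M-r_*^3+o(1)$, since $(c-1)R^{-2}=o(R^{-3})$. Also
$m=Y(1-z^2)\leq2Y(1-z)$. We conclude that
\begin{equation}\label{eq:avm}
\av m\leq\bar M-r_*^3+o(1)\qquad\text{uniformly in }r\geq R .
\end{equation}

\subsubsection*{The flat piece}
Keep $R$ fixed, stop the previous piece at a radius $R_2>2R$, and let
$m_2=m(R_2,\cdot)$. The error terms in this step are uniform in $R_2$, because
$m_2$ is bounded in every $C^j$. For $r\geq R_2$ take $\hat\gamma_r=\dd\Omega^2$
and
\begin{equation}
U=1-\frac{\tilde m}r,\qquad
\tilde m=e^{\frac12\log(r/R_2)\hat\nabla^2}m_2+R^{-1}+R_2^{-1/2}-r^{-1/2}.
\end{equation}
Then \eqref{eq:qs} gives $\cR=r^{-7/2}+O_\infty(r^{-4})$. The metric differs from
the flat one by $(\tilde m/r)\dd r^2+O_\infty(r^{-2})$, so
\begin{equation}\label{eq:ADM}
2E_{\rm ADM}=\lim_{r\to\infty}\av{\tilde m}=\av{m_2}+R^{-1}+R_2^{-1/2}.
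\end{equation}

For the extrinsic curvature, begin with
\begin{equation}
k_1=\frac{m_2}{2r^2}\left(r^2\dd\Omega^2-\dd r^2\right)
+\operatorname{Hess}_{\rm flat}\big(\chi(r/R_2)\,\psi\big).
\end{equation}
Here $\chi$ is a cutoff that vanishes on a neighborhood of $(-\infty,1]$ and
equals $1$ on $[2,\infty)$. We take $\psi=\psi_0-\frac12\av{m_2}\log(r/R_2)$, where
the function $\psi_0$ on $S^2$ solves $\hat\nabla^2\psi_0=\frac12(\av{m_2}-m_2)$.
Each term of $k_1$ is $O_\infty(r^{-2})$ and has $J=0$ in the flat metric. For the
first term this holds because $(\tr k)g-k=m_2r^{-2}\dd r^2$, and it holds for any
Hessian. The flat trace of $k_1$ vanishes for $r\geq2R_2$. Thus
\begin{equation}
k=k_1-\tfrac13\chi(r/2R_2)(\tr_gk_1)\,g=k_1+O_\infty(r^{-3})
\end{equation}
is traceless for $r\geq4R_2$, and $\mu-|J|=\frac12r^{-7/2}+O(r^{-4})$. This is
positive when $R_2$ is large.

At $r=R_2$ we apply Lemma~\ref{lem:glue} with $c=1/(2R_2)$. Up to errors
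$O(R_2^{-3})$,
\begin{equation}
\begin{aligned}
c\,\theta^+_{\rm in}&=\frac2{R_2},&\qquad
\theta^+_{\rm out}&=\frac2{R_2}-\frac{R^{-1}}{R_2^2},\\
c^{-1}\theta^-_{\rm in}&=\frac2{R_2}-\frac{2m_2}{R_2^2},&\qquad
\theta^-_{\rm out}&=\frac2{R_2}-\frac{2m_2+R^{-1}}{R_2^2}.
\end{aligned}
\end{equation}
So \eqref{eq:jump} holds for large $R_2$.

\subsection{Proof of Theorem \ref{thm:geom}}
Smoothing both corners gives asymptotically flat data $(\bar g,\bar k)$. The DEC
is unchanged by $\bar k\to-\bar k$, and $H-p<0$ on $\sigma$. Hence
$(\bar g,-\bar k)$ satisfies the hypotheses of Theorem~A.

It remains to compare areas. Identify the new end with the discarded one using
the Moser diffeomorphism and the rescaling of $r$ by $r_1/R$. On both new pieces
$U\leq(1+o(1))r^2$ and $\hat\gamma_r=\dd\Omega^2+o(1)$. By \eqref{eq:end},
$\bar g\geq(1-o(1))g$ everywhere, so $A_{\min}(\bar g)\geq(1-o(1))4\pi r_*^2$.
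Theorem~A, \eqref{eq:ADM} and \eqref{eq:avm} now give
\begin{equation}
(1-o(1))\,r_*\leq2E_{\rm ADM}\leq\bar M-r_*^3+o(1).
\end{equation}
Let $R\to\infty$. Since $\bar M>M_P$ was arbitrary, the theorem follows. \qed

\section{Results}\label{sec:results}
\subsection{Standard quantization}
\begin{theorem}\label{thm:std}
If $V$ has a superpotential, then all admissible data in standard quantization
obey $M\geq r_*+r_*^3$.
\end{theorem}

\begin{proof}
Along short unit speed geodesics from the vacuum, \eqref{eq:P} shows that
$y=P-1+|\phi|^2$ obeys $y'\leq C\sqrt y$ and $y(0)=0$. Hence
$P-1=O(|\phi|^2)=o(r^{-3})$. By \eqref{eq:std},
$2P-H=-r^{-2}+M_0r^{-3}+o(r^{-3})$, so $M_P=M$. Now use \eqref{eq:key} and
Theorem~\ref{thm:geom}.
\end{proof}

The bound is saturated by SAdS for every $r_*$. Further matter with non-negative
energy density only increases $\cR$, so it may be included as long as
\eqref{eq:std} holds.

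\subsection{$\Delta_-\in(1/2,3/2)$}
\begin{theorem}\label{thm:des}
If $V$ has a superpotential of type $s$, then for any $W$ all admissible designer
gravity data obey
\begin{equation}\label{eq:des}
M\geq r_*+r_*^3+(\Delta_+-\Delta_-)
\av{W(\alpha)+\frac{s\Delta_-}3|\alpha|^{3/\Delta_-}}.
\end{equation}
In particular, the PI holds for conformal boundary conditions with $f\geq-s$.
\end{theorem}

\begin{proof}
We must compute $M_P$. It depends on $P$ only through \eqref{eq:type}, so for this
purpose we may take $P$ to be the exact local solution. Let $D=2P-H+r^{-2}$.
Inserting \eqref{eq:fall} and \eqref{eq:type} gives, for some constants $d_j$,
\begin{equation}\label{eq:D}
D=\sum_{j\geq2,\ j\Delta<3}\frac{d_j\alpha^j}{r^{j\Delta}}+\frac1{r^3}\left[M_0+
\Delta\alpha\beta-\frac{s\Delta(3-2\Delta)}3|\alpha|^{3/\Delta}\right]+o(r^{-3}).
\end{equation}
No other term of order $r^{-3}$ arises. Indeed, $j\Delta=3$ is possible only for
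$\Delta=1$, where $P_0$ is quadratic and $\phi=\alpha/r+\beta/r^2+o(r^{-2})$.

We claim that the sum in \eqref{eq:D} vanishes. The Gauss equation for the
foliation by $S_r$ and the constraint \eqref{eq:ham} give, up to $O(r^{-3})$,
\begin{equation}
r^{-2}-\partial_\nu H-\tfrac34H^2=\tfrac12\cR=\tfrac12(\partial_\nu\phi)^2+2P'^2-3P^2 .
\end{equation}
It follows that
\begin{equation}\label{eq:dD}
\partial_\nu(2P-H)=\tfrac12(\partial_\nu\phi+2P')^2-\tfrac34(2P+H)(2P-H)-r^{-2}
+O(r^{-3}).
\end{equation}
Here $\partial_\nu=nr\partial_r$, and $n$, $P$ and $H/2$ are all $1+O(r^{-1})$.
Since $3\Delta$, $1+\Delta$ and $\Delta_+$ exceed $\frac32$,
\begin{equation}
\begin{aligned}
\partial_\nu\phi&=-\Delta\alpha r^{-\Delta}-2\Delta b_1\alpha^2r^{-2\Delta}+O(r^{-3/2}),\\
2P'&=\Delta\phi+\Delta b_1\phi^2+O(r^{-3/2}),
\end{aligned}
\end{equation}
where the $b_1$ terms are dropped if $\Delta>\frac34$. The displayed terms cancel
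in $\partial_\nu\phi+2P'$, which is therefore $O(r^{-3/2})$. Then \eqref{eq:dD}
becomes
\begin{equation}
r\partial_rD+\left(3+O(r^{-1})\right)D=O(r^{-3}).
\end{equation}
So $D=O(r^{-3}\log r)$, which proves the claim.

Thus $M_P=\lim r^3\av D$ is the average of the bracket in \eqref{eq:D}. By
\eqref{eq:mass}, $M-M_P$ is the last term in \eqref{eq:des}, and
Theorem~\ref{thm:geom} finishes the proof.
\end{proof}

For $\sigma=\emptyset$, \eqref{eq:des} is the energy bound of \cite{FauHor10}. On
admissible slices we have obtained it in all four ranges of $\Delta_-$ considered
in \cite{Fol25}, with cubic and quintic couplings allowed.

\subsection{Equivalence with the positive mass theorem}
\begin{theorem}\label{thm:equiv}
Consider standard quantization, or designer gravity with the conformal boundary
condition \eqref{eq:conf}. The following are equivalent.
\begin{enumerate}
\item[(a)] $V$ has a superpotential, of some type $s\geq-f$ in the designer case.
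\item[(b)] $M\geq0$ for all admissible data with $\sigma=\emptyset$.
\item[(c)] $M\geq r_*+r_*^3$ for all admissible data with $\sigma\neq\emptyset$.
\item[(d)] $M$ is bounded below on spherical, time-symmetric data on $\mathbb R^3$.
\item[(e)] $M\geq r_*+r_*^3$ for spherical, time-symmetric data bounded by a
minimal sphere.
\end{enumerate}
The equivalence of (a), (b), (d) and (e) does not use Theorem~A.
\end{theorem}

\begin{proof}
We have shown that (a) implies (b) and (c), and these imply (d) and (e)
respectively. For (b) we needed only the classical positive energy theorem, and
Sec.~\ref{sec:sph} derives (e) from (a) directly. It remains to show that (d) and
(e) both fail when (a) does.

\emph{Step 1: trying to construct $P$.} Along a piecewise smooth path in the
target space, with arclength $\ell$, consider for $\epsilon>0$
\begin{equation}\label{eq:Q}
\frac{\dd Q}{\dd\ell}=\sqrt{\epsilon^2+\tfrac12\max(V+3Q^2,0)} .
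\end{equation}
The right side is locally Lipschitz and grows at most linearly in $Q$. So
solutions exist along the whole path, and increase with $\epsilon$ and with their
initial value.

In standard quantization we use all paths starting at the vacuum, with $Q=1$
there. In designer gravity we use the two rays from $\phi=0$. On each ray we let
$Q$ be the exact local solution \eqref{eq:type} with $s=-f$ on a small fixed
interval, and continue it by \eqref{eq:Q}.

Suppose that $V+3Q^2\geq0$ along every such path, for every $\epsilon$. In
designer gravity, $Q$ then converges locally uniformly as $\epsilon\to0$ to a
global solution of $V=2P'^2-3P^2$ of type $-f$, with $P\geq1$. In standard
quantization, let $P_\epsilon(\phi)$ be the infimum of the final value of $Q$ over
paths ending at $\phi$. Then $P_\epsilon\geq1$, $P_\epsilon(0)=1$ and
$V+3P_\epsilon^2\geq0$. Appending short geodesics to nearly optimal paths shows
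that $P_\epsilon$ is locally Lipschitz, with
$2|\nabla P_\epsilon|^2\leq2\epsilon^2+V+3P_\epsilon^2$. As $\epsilon\downarrow0$
these functions decrease, locally uniformly, to a superpotential. In both cases
(a) holds.

So if (a) fails, there is a path from the vacuum to some $\phi_1$, carrying an
increasing function $Q\geq1$, such that
\begin{equation}\label{eq:bad}
2(\dd Q/\dd\ell)^2\geq V+3Q^2\ \text{ along the path},\qquad
V+3Q^2<0\ \text{ at }\phi_1 .
\end{equation}

\emph{Step 2: a planar profile.} Define $\Phi(x)=\phi_1$ for $x\leq1$. For $x>1$,
let $\Phi$ run back along the path according to
$x\,\dd\ell/\dd x=-(2/Q)\,\dd Q/\dd\ell$. In standard quantization it reaches the
vacuum at finite $x$, and we keep it there.

In designer gravity, $\Phi$ obeys $x\Phi'=-2P'(\Phi)/P(\Phi)$ at large $x$, with
$P$ the local solution. It is thus the profile of the planar domain wall of $P$,
which solves the field equations. It has the expansion \eqref{eq:fall}, since the
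curvature of the boundary would enter $\phi$ only at order
$r^{-\Delta-2}=o(r^{-\Delta_+})$. Comparing the terms of order $x^{-\Delta_+}$
gives $\beta=-s\sign(\alpha)|\alpha|^{\Delta_+/\Delta_-}$, as in \cite{FauHor10}.
Since $s=-f$, this is \eqref{eq:conf}.

Regard $Q$ as a function of $x$. By \eqref{eq:bad},
\begin{equation}\label{eq:sub}
x(Q^2)'+\left(3+\tfrac12x^2|\Phi'|^2\right)Q^2\leq-V(\Phi).
\end{equation}
This is strict for $x<1$, and it is an equality at large $x$. Put
\begin{equation}
\Gamma=\exp\int_0^x\tfrac12t|\Phi'|^2\dd t,\qquad
y_0=-\frac1{x^3\Gamma}\int_0^xt^2\Gamma V\dd t,\qquad
y_1=\frac1{x^3\Gamma}\int_0^x\Gamma\,\dd t .
\end{equation}
Then \eqref{eq:sub} says that $x^3\Gamma(y_0-Q^2)$ is non-decreasing, starts at
zero, and is eventually a constant $C_0>0$. In particular $y_0\geq1$. We smooth
the finitely many kinks of $\Phi$ by a compactly supported change that is small in
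$H^1$. This preserves $y_0>\frac12$ and $C_0>0$.

The function $\Gamma$ tends to a finite limit $\Gamma_\infty$, and
$\Gamma_\infty-\Gamma$ is eventually zero or $O(x^{-2\Delta})$. Since $2\Delta>1$,
we get $y_1=x^{-2}+C_1x^{-3}+o(x^{-3})$ for a constant $C_1$.

\emph{Step 3: scaling.} We now use the scaling argument of \cite{HerHor03}. For
time-symmetric data with metric $\dd r^2/(r^2y)+r^2\dd\Omega^2$, the constraint is
\begin{equation}\label{eq:y}
ry'+\left(3+\tfrac12r^2|\phi'|^2\right)y=r^{-2}-V .
\end{equation}
Take $\phi=\Phi(x)$ with $x=r/\lambda$, which obeys the boundary condition for all
$\lambda>0$. Then $y=y_0+\lambda^{-2}y_1$ is a positive solution and defines
smooth data on $\mathbb R^3$. At large $r$ we have $H=2\sqrt y$, and $Q$ equals
$1$ or the local solution of type $-f$. The computations of $M_P$ above involved
only the end, so they apply and give
\begin{equation}
M=\lim_{r\to\infty}r^3\left(2Q-2\sqrt y+r^{-2}\right)
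=-\frac{C_0}{\Gamma_\infty}\lambda^3-C_1\lambda .
\end{equation}
This tends to $-\infty$ as $\lambda\to\infty$, so (d) fails.

Finally, subtract from $y$ the homogeneous solution
$(1-V(\phi_1)/3)/(r^3\Gamma)$. Where $\phi=\phi_1$, the result is an SAdS metric
with its horizon at $r=1$. Elsewhere $y$ changes by $O(\lambda^{-3})$ and stays
positive for large $\lambda$. The mass changes by a constant independent of
$\lambda$, so (e) fails too.
\end{proof}

In designer gravity, Step 1 produces an exact solution of $V=2P'^2-3P^2$. So (a)
is the condition $f\geq-s_c$ of \cite{FauHor10,Fol25}, where $s_c$ is the largest
type for which such a global solution exists. The equivalence does not extend to
arbitrary $W$, because of the Robin examples in \cite{HaoYu26}.

\subsection{Two truncations of M-theory}
The two top-down potentials examined in \cite{Fol25} have $\Delta_-=1$ and can be
written as \cite{CveDuf99,GauSon09}
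\begin{equation}
V_1=-2-\cosh(\sqrt2\phi),\qquad V_2=V_1+\sinh^4(\phi/\sqrt2).
\end{equation}
The function $P=\cosh(\phi/\sqrt2)$ obeys $2P'^2-3P^2=V_1\leq V_2$, so it is a
superpotential of type $0$ for both. By Theorem~\ref{thm:des}, both theories obey
the PI for all admissible data whenever $W\geq0$.

For $V_2$, the numerics of \cite{Fol25} give $s_c\approx0.69$ and hairy black
holes with $-s_c<f<0$. Theorem~\ref{thm:des} covers all $f\geq-s_c$. In this
range, no admissible data have more entropy $A_{\min}/4G_N$ than SAdS of the same
mass, whether or not they are spherical. At any temperature, their free energy is
also at least that of SAdS of the same area, and so at least the equilibrium
value in pure gravity. The spherical case of this last statement was obtained in
\cite{HaoYu26}.

\section{Discussion}\label{sec:disc}
We have shown that, for standard or conformal boundary conditions, one condition
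on the scalar potential governs both the PMT and the PI. Given Theorem~A, this
holds without any spatial symmetry. On admissible slices, the PI therefore rules
out no theory that positivity of energy does not already rule out.

It was suggested in \cite{Fol25} that neutral holographic time crystals need
angular momentum. Spherical data cannot decide this, since a state with zero
angular momentum may still break rotational symmetry. Our results cover such
states. In a theory obeying the conditions of Theorem~\ref{thm:equiv}, no black
hole can exceed the entropy of SAdS at the same energy if its HRT surface is the
smallest enclosing surface on some maximal slice of the exterior.

Several questions remain. We have not treated slices that violate \eqref{eq:adm},
including marginally trapped boundaries with $H>0$. For DEC matter these are
handled in \cite{OAInonmax} by a deformation to time-symmetric data, and one would
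like to know whether a similar deformation produces \eqref{eq:key}. We have not
characterized the data that saturate the bound. Finally, at fixed non-zero
angular momentum the relevant comparison is with Kerr-AdS$_4$, which has smaller
area than SAdS. Our inequality holds for rotating data, but it is too weak to
exclude the candidate time crystals that \cite{Fol25} identified in the
simulations of \cite{FigRos23}.

\appendix
\section{Appendix}
\subsection{The local superpotential}\label{app:local}
In the power series solution of $V=2P'^2-3P^2$ that begins with
$1+\frac\Delta4\phi^2$, the coefficient of $\phi^j$ with $j\geq3$ first appears
multiplied by $2j\Delta-6$. Under our assumptions, $P_0$ therefore solves the
equation up to $O(|\phi|^{N+1})$, where $N=\lfloor3/\Delta\rfloor$. For $\phi>0$,
insert $P=P_0+\phi^{3/\Delta}q$ into $P'=[(V+3P^2)/2]^{1/2}$. For bounded $q$ this
becomes $q'=F(\phi,q)$, where
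\begin{equation}
|F|+|\partial_qF|=O\left(1+\phi^{3/\Delta-3}+\phi^{N-3/\Delta}\right).
\end{equation}
The right side is integrable at $\phi=0$. Picard iteration thus gives a local
solution for any value of $q(0)$. The same holds for $\phi<0$, and
\eqref{eq:type} follows.

\subsection{The electrostatic potential}\label{app:u}
\subsubsection*{Ellipticity}
With $t=x^2/(x^2+\delta)$, \eqref{eq:w} gives $xw'/w=2-t/2$ and
\begin{equation}
\frac{xw''}{w'}=1-\frac t2-\frac{t(1-t)}{2-t/2}\geq\frac13 .
\end{equation}
Let $\eta=\dd\log x/\dd\log\xi$. Then
$\eta^{-1}=xw''/w'+xw'/(2\kappa^2)\geq1/(3\kappa^2)$. Also
$\kappa\xi=w'/2\leq1$, and so
\begin{equation}\label{eq:eta}
0<\eta\leq3,\qquad \xi^2\eta\leq3 .
\end{equation}
Since $w$ is a smooth function of $x^2$ with $w''(0)>0$, the map
$X\mapsto\nabla u$ is a diffeomorphism from the open unit ball onto the tangent
space. The matrix $\mathcal A=\partial X/\partial\nabla u$ is symmetric, with
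positive eigenvalues $x/\xi$, $x/\xi$ and $\eta x/\xi$. Equation \eqref{eq:u}
reads $\mathcal A^{ij}\nabla_i\nabla_ju=0$, so it obeys the comparison principle,
and $0\leq u\leq T$.

For fixed $\Omega$ and $\delta$, we now bound $|\nabla u|$ a priori, uniformly for
$T$ in bounded intervals. The equation is then uniformly elliptic and in
divergence form. The global $C^{1,\gamma}$ and Schauder estimates \cite{GT},
together with the continuity method in $T$, give a smooth solution.

\subsubsection*{The gradient on the boundary}
Let $d$ be the distance to $\partial\Omega$. Since $H\leq0$ on $\sigma$ and $H>0$
on $S$, we have $\nabla^2d\leq Cd$ on a collar $d\leq d_0$. Define $\Psi(d)$ by
$\Psi(0)=0$ and $\Psi'=\xi(x(d))$, with $x(d)=x_0e^{-Cd^2/2}$. For this function
$\dv X=x'+x\nabla^2d\leq0$. Because $\xi(x)$ grows like $(1-x)^{-1/2}$, we have
$\Psi(d_0)\to\infty$ as $x_0\to1$. Choose $x_0<1$ with $\Psi(d_0)\geq T$.
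Comparison gives $u\leq\Psi$ near $\sigma$ and $T-u\leq\Psi$ near $S$. Hence
$|\nabla u|\leq\xi(x_0)$ on $\partial\Omega$.

\subsubsection*{The gradient in the interior}
Write $\xi=|\nabla u|$ and $e=\nabla u/\xi$. Differentiating $\dv X=0$ gives
$\nabla_i(\mathcal A^{ij}\nabla_j\nabla_ku)=\mathrm{Ric}_{kj}X^j$. We contract
with $e^k$ and use $\mathcal A^{ij}\nabla_j\nabla_ku\,\nabla_ie^k\geq0$ to get
\begin{equation}
\dv(\mathcal A\nabla\xi)\geq x\,\mathrm{Ric}(e,e).
\end{equation}
At an interior maximum of $\xi\exp(Cu)$, the vector $Z=\nabla\xi+C\xi\nabla u$
vanishes and $\dv(\mathcal AZ)\leq0$. Since $\mathcal A\nabla u=\eta X$, at this
point
\begin{equation}\label{eq:bern}
0\geq x\left[\mathrm{Ric}(e,e)-C^2\xi^2\frac{\dd(\xi\eta)}{\dd\xi}\right].
\end{equation}
Now $\xi^{-2}=4(1-w)/w'^2$ is smooth near $x=1$, with a simple zero there. So $x$
is a smooth function of $\xi^{-2}$, and
$-\xi^2\,\dd(\xi\eta)/\dd\xi\to w'(1)/2>0$ as $\xi\to\infty$. If $C$ is large
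compared with the Ricci curvature of $\Omega$, \eqref{eq:bern} bounds $\xi$ at the
maximum. With the boundary estimate, this bounds $\xi$ everywhere.

\subsubsection*{The uniform bound on $S$}
Fix $r_0$ so that $n\geq\frac12$, $|r\partial_r\log n|\leq0.01$ and $H/n\geq1.9$
for $r\geq r_0$. On $r_0\leq r\leq r_1$ let
\begin{equation}
v(r)=\int_r^{r_1}q(\rho)\frac{\dd\rho}\rho,\qquad q(r)=10\,(r/r_0-1)^{-1/2}.
\end{equation}
Then $|\nabla v|=nq$ and $r\partial_r\log q=-\frac12-q^2/200$. By \eqref{eq:eta},
the vector field $X=-x\nu$ belonging to $v$ obeys
\begin{equation}
-\frac{\dv X}{nx}=\frac Hn+\eta\,r\partial_r\log(nq)\geq
1.9-\frac32-\frac{12}{200}-0.03>0 .
\end{equation}
So $v$ is a strict supersolution, while $T-u$ is a solution. Thus $T-u-v$ has no
interior maximum. It has no maximum at $r=r_0$ either, since its $r$-derivative
tends to $+\infty$ there. Hence $0\leq T-u\leq v$, with equality on $S$. This
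gives $|\nabla u|\leq nq(r_1)$ on $S$, which is \eqref{eq:gradS}.

\subsection{Smoothing a boosted corner}\label{app:glue}
We prove Lemma~\ref{lem:glue}. Use Gaussian coordinates
$g=\dd\rho^2+\gamma(\rho)$, with the corner at $\rho=0$. Write
$A=\frac12\partial_\rho\gamma$ and
$k=\lambda\,\dd\rho^2+\dd\rho\otimes\omega+\omega\otimes\dd\rho+\tau$, with
$\omega$ and $\tau$ tangential. With $K_\gamma$ the Gauss curvature, the
Gauss-Codazzi equations give
\begin{equation}\label{eq:GC}
\begin{aligned}
\mu\pm J_\rho&=-\partial_\rho\theta^\pm\pm\lambda\theta^\pm+K_\gamma
-\tfrac12\left(H^2+|A|^2-p^2+|\tau|^2\right)-|\omega|^2\pm(\dv\omega-A\cdot\tau),\\
J_\parallel&=\partial_\rho\omega+H\omega+\dv\tau-\dd(\lambda+p),
\end{aligned}
\end{equation}
where $\dv$ and $\dd$ are tangential. For $t\in[0,1]$ set
$\bar\theta^\pm(t)=c^{\pm t}[(1-t)\theta^\pm_{\rm in}+tc^{\mp1}\theta^\pm_{\rm out}]$.
By \eqref{eq:jump},
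\begin{equation}
B_\pm\equiv-\partial_t\bar\theta^\pm\pm(\log c)\bar\theta^\pm
=c^{\pm t}\left(\theta^\pm_{\rm in}-c^{\mp1}\theta^\pm_{\rm out}\right)>0 .
\end{equation}

Let $F=(A,\lambda,\omega,\tau)$. Choose a smooth path $\bar F(t)$ from
$F_{\rm in}(0)$ to $F_{\rm out}(0)$, with $\omega=0$ and with expansions
$\bar\theta^\pm(t)$. Extend the inner data smoothly to small $\rho>0$. Put
$t=\chi(\rho/\epsilon)$, where now $\chi$ is smooth, equals $0$ on $(-\infty,0]$
and $1$ on $[1,\infty)$, and has $\chi'>0$ in between. Define
\begin{equation}
F(\rho)=\bar F(t)+(1-t)\left[F_{\rm in}(\rho)-F_{\rm in}(0)\right]
+t\left[F_{\rm out}(\rho)-F_{\rm out}(0)\right],
\end{equation}
and then add $\dot t\log c$ to $\lambda$, where $\dot t=\dd t/\dd\rho\geq0$. We
obtain $\gamma$ by integrating $2A$ from $\rho=0$. These data are smooth and equal
the inner data for $\rho\leq0$.

For $0\leq\rho\leq\epsilon$, the square brackets and $\gamma(\rho)-\gamma(0)$ are
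$O(\epsilon)$, along with their tangential derivatives. The term added to
$\lambda$ has no tangential gradient, because $c$ is constant. So \eqref{eq:GC}
gives
\begin{equation}
(\mu+J_\rho,\ \mu-J_\rho,\ J_\parallel)=\dot t\left[(B_+,B_-,0)+O(\epsilon)\right]
+G(t)+O(\epsilon).
\end{equation}
Here $G$ is continuous and independent of $\epsilon$, and at $t=0,1$ it takes the
corner values of the inner and outer data.

The strict DEC defines an open convex cone, which contains $(B_+,B_-,0)$, $G(0)$
and $G(1)$. For $t$ in fixed small neighborhoods of $0$ and $1$, the sum therefore
lies in the cone when $\epsilon$ is small. For the remaining $t$ we have
$\dot t\geq{\rm const}/\epsilon$, and the first term dominates. So the strict DEC
holds throughout the layer.

For $\rho\geq\epsilon$ we recover the outer data, except that $\gamma$ is shifted
by a $\rho$-independent tensor that is $O(\epsilon)$ in $C^2$. We remove this
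shift with a cutoff on a fixed collar. For small $\epsilon$ the strict DEC
survives, and the total change in the metric is $O(\epsilon)$. \qed

\begin{thebibliography}{99}
\bibitem{Pen73} R.~Penrose, \emph{Naked singularities}, Ann. N.Y. Acad. Sci.
\textbf{224} (1973) 125.
\bibitem{EngHor19} N.~Engelhardt and G.~T. Horowitz, \emph{Holographic argument for
the Penrose inequality in AdS spacetimes}, Phys. Rev. D \textbf{99} (2019) 126009.
\bibitem{Fol22} \AA.~Folkestad, \emph{Penrose inequality as a constraint on the low
energy limit of quantum gravity}, Phys. Rev. Lett. \textbf{130} (2023) 121501.
\bibitem{Fol25} \AA.~Folkestad, \emph{Holographic time crystals vs Penrose}, JHEP
\textbf{03} (2026) 203, arXiv:2502.01723.
\bibitem{EngNal26} N.~Engelhardt and R.~Nally, \emph{Cosmic censorship in the
landscape of SUSY-broken AdS vacua}, arXiv:2611.21722.
\bibitem{HaoYu26} P.-X. Hao and Z.-f. Yu, \emph{Positive energy and the maximum
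entropy of AdS black holes}, arXiv:2612.50912.
\bibitem{OAIflat} OpenAI, \emph{The spacetime Penrose inequality and enclosing
area}, preprint 260.9 (2026), github.com/openai/math.
\bibitem{OAImax} OpenAI, \emph{The Penrose inequality for maximal asymptotically
hyperbolic initial data}, preprint 260.7 (2026), github.com/openai/math.
\bibitem{OAInonmax} OpenAI, \emph{The nonmaximal anti-de Sitter Penrose inequality
and original-data rigidity}, preprint 260.6 (2026), github.com/openai/math.
\bibitem{Her06} T.~Hertog, \emph{Towards a novel no-hair theorem for black holes},
Phys. Rev. D \textbf{74} (2006) 084008.
\bibitem{AmsHer07} A.~J. Amsel, T.~Hertog, S.~Hollands and D.~Marolf, \emph{A tale
of two superpotentials: stability and instability in designer gravity}, Phys. Rev.
D \textbf{75} (2007) 084008.
\bibitem{HerHor04} T.~Hertog and G.~T. Horowitz, \emph{Designer gravity and field
theory effective potentials}, Phys. Rev. Lett. \textbf{94} (2005) 221301.
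\bibitem{HenMar06} M.~Henneaux, C.~Mart\'inez, R.~Troncoso and J.~Zanelli,
\emph{Asymptotic behavior and Hamiltonian analysis of anti-de Sitter gravity
coupled to scalar fields}, Annals Phys. \textbf{322} (2007) 824.
\bibitem{Bou84} W.~Boucher, \emph{Positive energy without supersymmetry}, Nucl.
Phys. B \textbf{242} (1984) 282.
\bibitem{Tow84} P.~K. Townsend, \emph{Positive energy and the scalar potential in
higher dimensional (super)gravity theories}, Phys. Lett. B \textbf{148} (1984) 55.
\bibitem{FauHor10} T.~Faulkner, G.~T. Horowitz and M.~M. Roberts, \emph{New
stability results for Einstein scalar gravity}, Class. Quant. Grav. \textbf{27}
(2010) 205007.
\bibitem{Pap07} I.~Papadimitriou, \emph{Multi-trace deformations in AdS/CFT:
exploring the vacuum structure of the deformed CFT}, JHEP \textbf{05} (2007) 075.
\bibitem{Gro19} M.~Gromov, \emph{Four lectures on scalar curvature},
arXiv:1908.10612.
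\bibitem{SchYau81} R.~Schoen and S.-T. Yau, \emph{Proof of the positive mass
theorem II}, Commun. Math. Phys. \textbf{79} (1981) 231.
\bibitem{Wit81} E.~Witten, \emph{A new proof of the positive energy theorem},
Commun. Math. Phys. \textbf{80} (1981) 381.
\bibitem{Nev10} A.~Neves, \emph{Insufficient convergence of inverse mean curvature
flow on asymptotically hyperbolic manifolds}, J. Diff. Geom. \textbf{84} (2010) 191.
\bibitem{Mia02} P.~Miao, \emph{Positive mass theorem on manifolds admitting corners
along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002) 1163.
\bibitem{KazKhu25} D.~Kazaras, M.~Khuri and M.~Lin, \emph{The positive mass theorem
for creased initial data}, preprint (2025).
\bibitem{Bar93} R.~Bartnik, \emph{Quasi-spherical metrics and prescribed scalar
curvature}, J. Diff. Geom. \textbf{37} (1993) 31.
\bibitem{Mos65} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer.
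Math. Soc. \textbf{120} (1965) 286.
\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS (1968),
Chs.~IV and~V.
\bibitem{ShiTam02} Y.~Shi and L.-F. Tam, \emph{Positive mass theorem and the
boundary behaviors of compact manifolds with nonnegative scalar curvature},
J. Diff. Geom. \textbf{62} (2002) 79.
\bibitem{WanYau07} M.-T. Wang and S.-T. Yau, \emph{A generalization of Liu-Yau's
quasi-local mass}, Commun. Anal. Geom. \textbf{15} (2007) 249.
\bibitem{HerHor03} T.~Hertog, G.~T. Horowitz and K.~Maeda, \emph{Generic cosmic
censorship violation in anti-de Sitter space}, Phys. Rev. Lett. \textbf{92} (2004)
131101.
\bibitem{CveDuf99} M.~Cveti\v{c} et al., \emph{Embedding AdS black holes in ten and
eleven dimensions}, Nucl. Phys. B \textbf{558} (1999) 96.
\bibitem{GauSon09} J.~P. Gauntlett, J.~Sonner and T.~Wiseman, \emph{Holographic
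superconductivity in M-theory}, Phys. Rev. Lett. \textbf{103} (2009) 151601.
\bibitem{FigRos23} P.~Figueras and L.~Rossi, \emph{Non-linear instability of slowly
rotating Kerr-AdS black holes}, arXiv:2311.14167.
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer (2001), Chs.~6, 10 and~13.
\end{thebibliography}

\end{document}
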